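# The temporal logic of Minkowski spacetime and of ball domains is not axiomatizable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interval domain, on which Schultz and Spivak build temporal type theory, is half of two-dimensional Minkowski spacetime. We study what can be axiomatized over this domain and its higher-dimensional analogues. With two or more space dimensions, Prior's basic tense logic is Π¹₁-hard, both over Minkowski spacetime and over the domain of Euclidean balls. This proves the undecidability conjecture of Hirsch and Reynolds and rules out any recursive axiomatization. For the causal order with three or more space dimensions the logic is Π²₁-complete, and a single propositional formula is valid exactly when the continuum hypothesis fails. For the interval domain itself, we show that temporal type theory with two added axioms is complete relative to classical higher-order arithmetic.

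## 1. Introduction

Schultz and Spivak [SS] base a higher-order temporal logic on the compact real intervals, ordered by inclusion. They prove ten axioms sound and see little hope that finitely many could be complete. In midpoint–radius coordinates, inclusion of intervals is the causal order of a Minkowski half-plane ([SS, §2.4]; compare [MP]). Replacing intervals by balls gives the causal order of physical spacetime. There the axiomatization problem is much older, and it has been open even for Prior's propositional language [Pr].

Write points of M = ℝ^{1+n} as x = (t,ξ), and put

$$x\le x'\iff t'-t\ge|\xi'-\xi|,\qquad x\prec x'\iff t'-t>|\xi'-\xi|.$$

Let < be the strict part of ≤, and let ⪯ be the reflexive closure of ≺. The *ball domain* is B = {t ≥ 0}, where (t,ξ) is read as the closed ball with radius t and centre ξ. On B, the relation ≤ is inclusion and ≺ is the converse of the way-below relation. For n = 1, B is the interval domain.

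*Tense formulas* are built from propositional letters by Boolean connectives and the operators F ("at some later point") and P ("at some earlier point"). Let L(X,R) be the set of formulas true at every point of the frame (X,R) under every valuation.

### Previous results

- With F alone and a reflexive relation, the logic of M is the decidable logic S4.2 in every dimension (Goldblatt [Go]; see also Shehtman [She]). Shapirovsky and Shehtman [ShS] axiomatized the F-fragment for ≺.
- For n = 1 the full tense logic is PSPACE-complete. Hirsch and Reynolds [HR] proved this for ≤ and <, and for intervals under containment. Hirsch and McLean [HM1] proved it for ≺ and ⪯.
- For n ≥ 2, Hirsch and Reynolds conjectured undecidability, noting that decidability and axiomatizability had been open for decades. The best known bound was EXPTIME-hardness [HM2]. See [LvS] for a recent account of the area.
- Undecidability was known for the non-transitive relation "at exactly the speed of light" [Sha], and for region logics with a richer set of modalities [LW].

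### New results

**Theorem 1.** Let n ≥ 2, let X be M or B, and let R be any of ≤, <, ⪯, ≺. Then L(X,R) is Π¹₁-hard. In particular, it is undecidable and not recursively axiomatizable. For ⪯ and ≺ it is Π¹₁-complete.

A Σ²₁ sentence has the form "there is 𝒳 ⊆ 𝒫(ℕ) such that θ(𝒳)", where θ is a formula of second-order arithmetic.

**Theorem 2.** Let n ≥ 3, let X be M or B, and let R be ≤ or <. Then L(X,R) is Π²₁-complete. From any Σ²₁ sentence σ one can compute a tense formula whose satisfiability is, provably in ZFC, equivalent to σ. In particular, some tense formula is valid in four-dimensional Minkowski spacetime if and only if the continuum hypothesis fails.

Thus ZFC, if consistent, does not determine the propositional tense logic of special relativity.

Temporal type theory contains arithmetic, so the most one can ask of it is relative completeness. We prove that this holds. Let 𝖳 consist of the ten axioms of [SS] and the principles (N) and (C) of §7. Let 𝓑 be the topos of behavior types of [SS].

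**Theorem 3.** A sentence of temporal type theory holds in 𝓑 if and only if it is derivable from 𝖳 together with a true sentence of classical higher-order arithmetic.

The main step towards Theorems 1 and 2 is that a tense formula can force a set to be exactly a null hyperplane (§3). The light rays in such a hyperplane are causally unrelated, so each can carry independent data. Light cones move these data by affine maps (§4). This is enough to encode tilings (§5) and, for n ≥ 3, arbitrary relations on a Cantor set (§6). Section 7 is independent of the rest.

## 2. Preliminaries

In §§2–6, n ≥ 2 and X is M or B. Replacing Fφ by φ ∨ Fφ, and Pφ by φ ∨ Pφ, reduces each reflexive logic to the corresponding irreflexive one. So for lower bounds we take R to be ≤ (the *causal case*) or ⪯ (the *chronological case*).

### Systems

For A ⊆ X, let FA be the set of points of X with an R-successor in A. Define PA dually. A *term* is built from set variables by Boolean operations, F and P. A *system* is a finite list of conditions τ ⊆ τ′ and τ ≠ ∅ on terms.

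Any two points have a common R-successor. So FPτ is X when τ ≠ ∅ and is empty otherwise. Hence every system can be translated effectively into a formula that is satisfiable exactly when the system has a solution.

A property of sets is *expressible* if it is equivalent to the solvability of a system in auxiliary variables.

Call A *future-endless* if A ⊆ F(A∩Z) ∩ F(A∖Z) for some Z. This is expressible, and it implies that each point of A has an R-successor in A other than itself. It holds, with Z = {t ∈ ℚ}, whenever each x ∈ A begins a nondegenerate segment in A consisting of R-successors of x. *Past-endless* is the dual notion.

### Geometry

Let J^±(A) and I^±(A) be the futures and pasts of A in M for ≤ and ≺ respectively. The sets I^±(A) are open. "Vertical" refers to the t-direction.

A *null function* is u(t,ξ) = t − ω·ξ − c with |ω| = 1. We call ω its *direction*. Sets such as {u<0} are always taken inside X. The lines in the *null hyperplane* {u=0} parallel to (1,ω) are its *generators*. A *ray* from x is a set ρ = {x + s(1,w) : s ≥ 0} with |w| ≤ 1.

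We use four standard facts. The second and third belong to the theory of ideal points [GKP].

**(G1)** If x ≤ y ≤ z, then x ≺ z unless x, y, z lie on one lightlike line.

**(G2)** A null function is nondecreasing along ≤ and strictly increasing along ≺. Two points of {u=0} are ≤-comparable exactly when they lie on the same generator. For a ray ρ from x, the set X ∩ I⁻(ρ) is X if |w| < 1. If |w| = 1 it is {u<0}, where u has direction w and u(x) = 0.

**(G3)** Suppose x_k → x, x_k ≤ a_k and t(a_k) → ∞. Then some ray ρ from x lies in the closure of J⁻({a_k}). Consequently I⁻(ρ) ⊆ I⁻({a_k}).

To see this, write a_k − x_k = s_k(1,w_k) and take a limit point w of the w_k.

**(G4)** In M, if {u<0} and {u′>0} are disjoint, then u and u′ have the same direction. In B, if {u<0} and {u′<0} are disjoint, then the directions are opposite, as one sees at t = 0.

In B, u(x) is the maximum of u(0,·) over the ball x. So {u<0} consists of the balls inside an open half-space. A generator consists of the balls touching the boundary of that half-space from inside at a given point.

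## 3. Null hyperplanes are expressible

**Proposition 4.** The following property is expressible: for some null function u,

$$(D,N,U)=(\{u<0\},\{u=0\},\{u>0\}).$$

### 3.1 The causal case

Take auxiliary sets N₁, N₂, N₃, called *colours*. Put W = U ∩ PD and impose:

1. D, N, U partition X; the colours partition N; D ≠ ∅; and PU ⊆ U.
2. PN_i ∩ PN_j = W for i ≠ j.
3. D ⊆ FN_i for each i, and N ⊆ F(N ∩ PD).
4. W is past-endless and N is future-endless.

Impose the same conditions on a second triple (D′,N′,U′), with time reversed if X = M. Finally require U ∪ U′ = X.

**Every null hyperplane gives a solution.** Colour the generators so that each colour is dense. This is possible because n ≥ 2.

In M we have W = U. In B, W consists of the balls meeting both open half-spaces. In both cases W is open in M, and each of its points lies above a nonempty relatively open subset of N. Conversely, a point lying above points of two different generators is in W. This gives condition 2. The other conditions follow from (G2).

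For the second triple, take U′ = {u<1} in M. In B, use the null function 2t + 1 − u.

**Every solution is a null hyperplane.** By condition 2, points of different colours are incomparable. Each colour is nonempty by condition 3. Since any two points have an upper bound, W ≠ ∅.

*Step 1: W is open.* Let x ∈ W. Choose y < x in W, and then s_i ∈ N_i with s_i ≤ y. At most one s_i lies on the line through y and x. By (G1), the other two satisfy s_i ≺ x.

For small ε > 0, the point x − (ε,0) is therefore above two colours, so it lies in W. Since W is upward closed, x is an interior point of W.

*Step 2: for each x ∈ X∖U there is a null function u with u(x) = 0 and {u<0} ∩ U = ∅.* By condition 3, choose y ≥ x in N ∩ PD. The set

$$K=J^+(y)\setminus U=J^+(y)\setminus W$$

is closed by Step 1. By conditions 3 and 4, each of its points has a strictly later point in K. Hence K is not compact, so t is unbounded on K.

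By (G3), there is a ray ρ from x such that I⁻(ρ) misses U. As U ≠ ∅, (G2) gives the required u.

*Step 3: identification.* Apply Step 2 to the second triple as well. Since U ∪ U′ = X, (G4) shows that all the functions obtained for the first triple have one direction ω.

Let c be the supremum of t − ω·ξ on X∖U. Then {t − ω·ξ < c} misses U, so c is finite. With u = t − ω·ξ − c we have

$$U\subseteq\{u\ge0\},\qquad D\cup N\subseteq\{u\le0\}.$$

By Step 1, W ⊆ {u>0}.

Suppose s ∈ N_i has u(s) < 0. Take s′ of another colour and z ≥ s′ with u(z) = 0. A sufficiently late point on the generator through z is above both s and s′. It lies in W and has u = 0, a contradiction. Hence N ⊆ {u=0}.

A point of D with u = 0 would have two colours on its generator, by condition 3. So D = {u<0}.

If a point of U had u = 0, then late points of its generator would lie in U ∩ PD = W, which is impossible. So U = {u>0} and N = {u=0}. ∎

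### 3.2 The chronological case

Now FA = A ∪ (X ∩ I⁻(A)). Call D an *open downset* if D = X ∩ I⁻(D). This is expressible: it says that FD ⊆ D and D is future-endless. *Open upsets*, meaning sets W = I⁺(W), are expressible in the dual way.

The complements in X of open downsets are the closed sets Y with J⁺(Y) = Y. We call them *closed upsets*.

Let Ray(D,Y) say that Y is a closed upset disjoint from D, and that there are a closed upset Y′ and an open upset W with

$$D=F(Y\setminus W)\cap F(Y'\setminus W).$$

**Lemma 5.**

(a) If Ray(D,Y) holds and x ∈ Y ∩ cl D, then {u<0} ⊆ D for some null function u vanishing at x.

(b) Let D = {u<0}. Let Y be a closed upset disjoint from D that meets one generator of {u=0} and misses another. Then Ray(D,Y) holds.

*Proof.* (a) Choose x_k ∈ D converging to x, and a_k ∈ Y′∖W with x_k ⪯ a_k.

Suppose t(a_k) has a bounded subsequence. Then the a_k have a limit point a ≥ x in the closed set Y′∖W. Since a ∈ Y, the displayed equation gives a ∈ D. This contradicts D ∩ Y = ∅.

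So (G3) gives a ray ρ from x. It lies in Y. It misses W, because W is open and misses J⁻({a_k}). Thus X ∩ I⁻(ρ) lies in both F(Y∖W) and F(Y′∖W), and hence in D. Since x ∉ D, (G2) finishes the proof.

(b) Choose a on the missed generator with t(a) > 0. Put Y′ = J⁺(a) and W = I⁺({u=0}). The generator has points of X earlier than a, so by (G1) the set Y′∖W is the lightlike ray ρ from a. Hence F(Y′∖W) = D ∪ ρ.

The set Y∖W also contains a ray in {u=0}, so D ⊆ F(Y∖W). Finally, F(Y∖W) misses ρ, because ρ misses Y and I⁺(ρ) ⊆ W. ∎

**The case X = M.** Require D to be a nonempty open downset, U an open upset disjoint from D, and N the complement of D ∪ U. Impose Ray(D,Y), and its time reversal for a pair (U,Z). For the closed set K = Y ∩ Z ⊆ N, require

$$K\ne\emptyset,\qquad N\setminus K\neq\emptyset,\qquad N\cap(FK\cup PK)\subseteq K.\tag{1}$$

A null hyperplane satisfies this system with Y = J⁺(a) and Z = J⁻(a), for any a ∈ N.

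Conversely, take a solution. The boundary ∂D is the graph of a 1-Lipschitz function on ℝⁿ. It is connected and lies in N. Each point of N is vertically above, or equal to, one point of ∂D. By (1), either both points lie in K or neither does.

So K ∩ ∂D is a nonempty proper closed subset of ∂D. It therefore contains a limit x of points of ∂D∖K.

We claim x ∈ cl U. Otherwise y = x + (ε,0) lies in N for small ε > 0. By (1), y ∈ K, and then N ∩ I⁻(y) ⊆ K. This set is a neighbourhood of x in N, a contradiction.

Lemma 5(a) and its time reversal give {u<0} ⊆ D and {u′>0} ⊆ U with u(x) = u′(x) = 0. By (G4), u = u′. Since D and U are open and disjoint, they equal these two half-spaces.

**The case X = B.** Require D and D′ to be disjoint nonempty open downsets. Impose Ray(D,Y₁), Ray(D,Y₂) and X = D ∪ Y₁ ∪ Y₂, and the same conditions for D′ with new auxiliary sets. Finally require

$$PD\cap P(X\setminus PD)\subseteq PD',\qquad U=PD',\qquad N=X\setminus(D\cup U).\tag{2}$$

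Take a solution and z ∈ D. The vertical line above z eventually lies in PD′, so it leaves D. Its first point x outside D satisfies z ≺ x and x ∈ (Y₁ ∪ Y₂) ∩ cl D. Lemma 5(a) gives z ∈ {u<0} ⊆ D for some u.

Thus D is a union of sets {u<0}, and so is D′. By (G4), we get D = {u<0} and D′ = {u′<0} with u + u′ = 2t + δ for some δ ≥ 0. Note that PD′ ⊆ {u>δ}.

If δ > 0, take a ball of radius δ/2 centred at a point with u(0,ξ) = 0. It lies in PD ∩ P(X∖PD) but not in PD′, contradicting (2). So δ = 0.

Now a ball with u > 0 either is a point of D′ or contains such a point in its interior. Hence U = PD′ = {u>0}.

Conversely, given u, put u′ = 2t − u. A point of PD ∩ P(X∖PD) is ≺-above a point outside D, so it has u > 0. This gives (2). Choose a unit vector η ⊥ ω, and let Y₁ and Y₂ consist of the balls meeting

$$\{\xi: u(0,\xi)\ge0,\ \pm\,\eta\cdot\xi\ge0\},$$

with one sign for each. These closed upsets cover X∖D, and Lemma 5(b) applies to both. Treat D′ in the same way. This completes the proof of Proposition 4. ∎

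## 4. Affine geometry on the set of generators

Let E = ℝ^{n−1}, and let Γ be the group of maps y ↦ λy + c with λ > 0. In the causal case every subset of E is *admissible*. In the chronological case the admissible sets are the closed ones.

An *affine system* has unknown admissible sets and unknown maps g ∈ Γ. Its conditions have the following forms:

- inclusions and nonemptiness assertions for terms built with ∅, ∪ and ∩;
- A′ = g(A);
- "A is a singleton", "A is closed", "A is bounded" and "A is unbounded".

In the causal case we also allow complements. In the causal case with n ≥ 3, we further allow unknown one-dimensional linear subspaces K ⊆ E and conditions A′ = A + K.

**Proposition 6.** From an affine system one can compute a system over (X,R) that is solvable if and only if the affine system is.

*Proof.* We represent each kind of unknown by a configuration in X. We check that every configuration represents a permitted value, that every permitted value is represented, and that each condition is expressible.

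**Points.** Call null hyperplanes N₁,…,N_k *independent* if every intersection obtained by choosing D_i or U_i for each i is nonempty. This is expressible by Proposition 4.

Independence forces the linear parts of the u_i to be linearly independent, since every nontrivial combination of the u_i takes both signs. Conversely, hyperplanes through an interior point of X are independent if their linear parts are.

So a nonempty intersection of n+1 independent null hyperplanes is a singleton, and every point with t > 0 arises in this way.

**Coordinates.** Fix a null hyperplane N, with sides D and U and direction ω. Use coordinates

$$u=t-\omega\cdot\xi,\qquad v=t+\omega\cdot\xi,\qquad y\in\omega^\perp\cong E,$$

where y is the orthogonal projection of ξ. Write N = {u=a}. Its generators are indexed by y. For two points with Δu > 0,

$$x\le x'\iff \Delta v\ge|\Delta y|^2/\Delta u,\tag{3}$$

and ≺ corresponds to strict inequality.

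A null hyperplane N₀ is parallel to N and earlier than N exactly when N₀ ⊆ D. Indeed, the generators of a nonparallel hyperplane eventually enter U.

A *source* is a point o together with a null hyperplane N_o through o that is parallel to N and earlier than N. This is expressible. Any values u(o) < a and y(o) are possible, with v(o) chosen so large that t(o) > 0.

**Storing sets.** For any null hyperplane N with future side U, put

$$Q_NA=N\setminus F(U\setminus PA).$$

Let ↑_N A be N ∩ PA in the causal case and Q_N A in the chronological case.

In the chronological case, x ∈ N lies in Q_N A exactly when I⁺(x) ⊆ PA, that is, when x ∈ cl J⁺(A). If t is bounded below on A, compactness gives cl J⁺(A) = J⁺(cl A). So for such A,

$$\uparrow_NA=\begin{cases}N\cap J^+(A)&\text{in the causal case},\\ N\cap J^+(\operatorname{cl}A)&\text{in the chronological case}.\end{cases}\tag{4}$$

For a source o, the term r = (↑_{N_o}{o})∖{o} denotes the open lightlike ray from o in N_o. By (G1), N ∩ Pr = N ∩ I⁺(o). Hence

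$$S(o,N)=N\cap\bigl(J^+(o)\setminus I^+(o)\bigr)$$

is denoted by the term (↑_N{o})∖Pr. By (3), it is the paraboloid

$$v=v(o)+\frac{|y-y(o)|^2}{a-u(o)}.$$

It meets each generator once, and y identifies it homeomorphically with E. By (4), a subset A of it is admissible exactly when A = S(o,N) ∩ ↑_N A.

Fix one source o∗. We store all unknown sets as admissible subsets of S(o∗,N). The conditions of the first form, and "A is a singleton", are then expressible.

**Maps.** Let A ⊆ S(o,N) and A′ ⊆ S(o′,N) be admissible. Then y(A) = y(A′) exactly when

$$\uparrow_NA\ \cap\uparrow_N\{o'\}\ =\ \uparrow_NA'\ \cap\uparrow_N\{o\}.$$

Indeed, the two sides are the points on or above both paraboloids that lie over y(A) and y(A′) respectively. So sets can be copied between paraboloids in one hyperplane.

Fix a later parallel hyperplane N′ = {u=b}. For admissible A ⊆ S(o,N), (G1) and (4) show that S(o,N′) ∩ ↑_{N′}A is the projection of A along the light rays from o. In the coordinate y, this projection is

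$$h_o(y)=y(o)+\lambda_o\,(y-y(o)),\qquad \lambda_o=\frac{b-u(o)}{a-u(o)}.$$

Represent g ∈ Γ by two sources o and o′, with g = h_{o′}⁻¹h_o. Every such composite is in Γ. Every element of Γ occurs, since the centres y(o), y(o′) and the ratios λ_o, λ_{o′} > 1 are arbitrary. The condition A′ = g(A) says h_o(A) = h_{o′}(A′), so it is expressible by copying and projecting.

**Boundedness.** A set A ⊆ S(o,N) is unbounded exactly when {u<u(o)} ⊆ FA.

If A is bounded, then t is bounded above on FA, so the inclusion fails. If u(p) < u(o), then p ≺ q for all q ∈ S(o,N) with |y(q)| large. This follows by comparing the quadratic terms in (3). So both boundedness and unboundedness are expressible.

**Closedness.** Only the causal case needs an argument. There A ⊆ S(o,N) is closed exactly when Q_N A ⊆ PA.

We always have Q_N A ⊆ cl J⁺(A) = J⁺(cl A), which gives one direction. For the other, let p ∈ (cl A)∖A, and let x > p lie on the same generator. By (G1), every point of U above x lies in I⁺(p) ⊆ I⁺(A). Hence x ∈ Q_N A, but x ∉ PA.

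**Lines (causal case, n ≥ 3).** Take three independent null hyperplanes, the first being N₀ = {u=a₀} with a₀ < a. Let L be their intersection, and require ∅ ≠ L ⊆ P{u<a₀}.

In B, this requirement keeps L away from t = 0. So in both frames L is an entire affine subspace of dimension n−2. The other two hyperplanes are not parallel to N₀, so y is injective on L. Therefore

$$L=\{(u,v,y)=(a_0,\ v_0+\kappa\cdot p,\ p):p\in H\}$$

for an affine hyperplane H ⊆ E, a vector κ and a constant v₀. Let K be the line through the origin orthogonal to H.

Put α = a − a₀. By (3), the point (a,v,y) lies above the point of L with parameter p exactly when

$$v\ge v_0+\kappa\cdot p+|y-p|^2/\alpha .$$

The right side has a unique minimizer p(y) in H, namely the orthogonal projection of y − ακ/2. The fibres of the map y ↦ p(y) are the translates of K.

As for a source, the term

$$\Sigma=(N\cap PL)\setminus P\bigl((N_0\cap PL)\setminus L\bigr)$$

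denotes N ∩ (J⁺(L)∖I⁺(L)). This set meets each generator once, at the minimal value of v. Its point over y lies above exactly one point of L, the one with parameter p(y).

Hence, for A ⊆ Σ, the set Σ ∩ P(L ∩ FA) lies over y(A) + K. Sets are copied between Σ and S(o∗,N) by intersecting PA ∪ FA with the target. So A′ = A + K is expressible.

Finally, every line K occurs. If η is a unit vector spanning K, use the hyperplanes v = v₀ and t = η·ξ, with v₀ large. ∎

## 5. Proof of Theorem 1

### Lower bound

We use Harel's theorem [Ha] that the following problem is Σ¹₁-complete. Given a finite set Θ of Wang tiles and τ₀ ∈ Θ, is there a tiling of ℕ×ℕ in which τ₀ occurs infinitely often in the first column?

Consider the affine system with maps g and h, singletons {z} and {e}, closed sets C and A_τ (τ ∈ Θ), and these conditions:

1. g(z) = h(z) = z.
2. The A_τ are pairwise disjoint, and one of them contains e.
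3. h(A_τ) lies in the union of the A_{τ′} with τ′ allowed to the right of τ.
4. g(A_τ) lies in the union of the A_{τ′} with τ′ allowed above τ.
5. C = {e} ∪ g(C), e ∉ g(C), and z ∉ C.
6. C ∩ A_{τ₀} is unbounded.

Given a recurrent tiling, take z = 0, e ≠ 0, g(y) = 2y and h(y) = 3y. Put 3^i2^j e in A_τ when τ is at position (i,j), and let C = {2^j e : j ∈ ℕ}. These sets are closed and satisfy the conditions.

Conversely, take a solution and place the origin at z. Then g and h are scalar multiplications, so they commute. By conditions 2–4, each point h^i g^j e lies in exactly one A_τ, and this defines a tiling.

Let λ be the ratio of g. We have λ ≠ 1, since e ∈ C∖g(C). If λ < 1, the points g^j e of C converge to z, which is impossible because C is closed. So λ > 1.

If some y ∈ C were not of the form g^j e, then all the points g^{−j}y would lie in C and converge to z. Hence C = {g^j e : j ∈ ℕ}. Condition 6 now says that τ₀ occurs infinitely often in the first column.

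By Proposition 6, satisfiability is Σ¹₁-hard. So validity is Π¹₁-hard.

### Upper bound for ≺ and ⪯

It suffices to treat ≺. Fix a formula φ. A *type* assigns truth values to its letters and to its subformulas of the forms Fψ and Pψ. A type therefore determines a truth value for every subformula.

Consider a sequence of points x_k ∈ X with types α_k. For each subformula Fψ, put

$$O_{F\psi}=X\cap\bigcup_{\alpha_k\models\psi}I^-(x_k),\qquad C_{F\psi}=\{x\in X: X\cap I^-(x)\subseteq O_{F\psi}\}.$$

Define O_{Pψ} and C_{Pψ} dually. A type α is *allowed at* x if, for every subformula ◇ψ with ◇ ∈ {F,P},

$$\alpha\models\Diamond\psi\iff x\in O_{\Diamond\psi},\qquad \alpha\models\psi\ \Longrightarrow\ x\in C_{\Diamond\psi}.$$

Call the sequence a *certificate* if:

- α₀ ⊨ φ, and equal points receive equal types;
- α_k is allowed at x_k for every k;
- every point of X has an allowed type.

A model of φ yields a certificate: list a point satisfying φ and a countable dense subset of the points of each type.

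Conversely, given a certificate, assign α_k to x_k and any allowed type to each remaining point. By induction on subformulas, these types are the true ones. For example, if x ∈ O_{Fψ}, then some x_k witnesses Fψ at x. If x ≺ x′ and ψ holds at x′, then x′ ∈ C_{Fψ}, so x ∈ O_{Fψ}.

It remains to see that being a certificate is an arithmetical property of a code for the sequence. The set X∖C_{Fψ} is the union of the sets I⁺(q) over rational points q ∈ X∖O_{Fψ}, and dually for P. So each set O and each set X∖C is the trace on X of a union of rational open balls, indexed arithmetically in the code.

This handles the first two clauses. The third says that a Boolean combination of these open sets is empty. It is thus a finite conjunction of inclusions V ⊆ V′ between open sets of the same kind.

Such an inclusion holds exactly when every closed rational ball whose trace on X is covered by finitely many basic balls of V has its trace covered by finitely many basic balls of V′. This is arithmetical. Hence satisfiability is Σ¹₁. ∎

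## 6. Proof of Theorem 2

Satisfiability asserts the existence of finitely many subsets of ℝ^{1+n} with a first-order property over the reals. It is therefore Σ²₁. For hardness we construct an affine system and apply Proposition 6.

### Sums of sets of reals

Take singletons {z}, {e}, {f} and lines K₀, K₁, K₂ with

$$z\ne e\in z+K_0,\qquad f\notin z+K_0,\qquad f\in z+K_1,\qquad f\in e+K_2.$$

This is possible because dim E ≥ 2. Place the origin at z. Then K₀, K₁, K₂ are spanned by e, f and f − e. Identify K₀ with ℝ by s ↦ se.

For A, A′ ⊆ K₀, put

$$H=\bigl((A'+K_2)\cap K_1\bigr)+K_0=\{se+a'f: s\in\mathbb R,\ a'\in A'\}.$$

The sumset and the difference set are then

$$A+A'=\bigl(((A+K_1)\cap H)+K_2\bigr)\cap K_0,$$

$$A-A'=\bigl(((A+K_2)\cap H)+K_1\bigr)\cap K_0.$$

So affine systems can form sums and differences of arbitrary subsets of ℝ. They can therefore name each integer. They can also multiply a set by a positive integer m, using the g ∈ Γ with g(0) = 0 and g(1) = m. Hence they can multiply by any positive rational.

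Let b ≥ 2 be an integer and Δ a finite nonempty set of integers. The set

$$Z(\Delta)=\Bigl\{\sum_{m\ge0}d_mb^{-m}:d_m\in\Delta\Bigr\}$$

is the unique nonempty compact solution of Z = Δ + Z/b, by the contraction principle for the Hausdorff metric. Since closedness and boundedness are permitted conditions, an affine system can specify Z(Δ) exactly.

### Encoding a Σ²₁ sentence

Let 𝔄 = (𝒫(ℕ), ⊆, Sh), where Sh(x,x′) means x′ = {m+1 : m ∈ x}. The singletons are definable in 𝔄, and with Sh they form a copy of ℕ with successor. Addition and multiplication can be existentially quantified subject to their recursion equations.

So a Σ²₁ sentence σ translates effectively into an assertion

$$\mathfrak A\models\exists R_1\dots R_l\ \psi,$$

where ψ is a first-order sentence with variables among x₀,…,x_{k−1}. By adding variables and equalities, we may assume that each r-ary R_j occurs only as R_j(x₀,…,x_{r−1}). We may also assume that the other atomic formulas have distinct variables.

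We represent the formulas in these k variables by sets, as in Tarski's cylindric set algebras. Put

$$b=4^k,\qquad C=Z(\{0,1\}),\qquad C_i=4^iC,\qquad T=C_0+\dots+C_{k-1}.$$

Code the tuple (x₀,…,x_{k−1}) by the real number

$$\sum_{i<k}4^i\sum_{m\in x_i}b^{-m}.$$

Different variables occupy different positions in base 4. Base-4 expansions with digits in {0,1,2} are unique. So the coding is a bijection 𝒫(ℕ)^k → T.

For the same reason, two codes s and s′ agree outside coordinate i exactly when s + c = s′ + c′ for some c, c′ ∈ C_i. Existential quantification over x_i is therefore the operation

$$\exists_iA=T\cap(A+C_i-C_i).$$

Let T_{ij} be the sum of the sets C_m with m ≠ i, j. The atomic formulas of 𝔄 have these code sets:

| Formula | Code set |
|---|---|
| x_i = x_j | (4^i + 4^j)C + T_{ij} |
| Sh(x_i,x_j) | (4^i + 4^j/b)C + T_{ij} |
| x_i ⊆ x_j | Z({0, 4^j, 4^i + 4^j}) + T_{ij} |

Represent each r-ary R_j by an unknown set A_j ⊆ T with ∃_iA_j = A_j for all i ≥ r. These sets correspond exactly to the r-ary relations on 𝒫(ℕ).

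Using Boolean operations inside T and the operations ∃_i, build the code set of ψ, and require it to be T. The resulting affine system is solvable exactly when σ is true. The whole argument takes place in ZFC.

Finally, the continuum hypothesis is equivalent to the Σ²₁ sentence "there is a linear order on 𝒫(ℕ) in which every element has countably many predecessors". The negation of the corresponding tense formula is valid exactly when the continuum hypothesis fails. ∎

For n = 2 and the causal relations, Theorem 1 gives Π¹₁-hardness and the upper bound above gives membership in Π²₁. We do not determine the exact complexity in that case.

## 7. Proof of Theorem 3

We work in the internal higher-order logic of toposes with natural numbers [LS]. The proof reconstructs a Heyting-valued model, in the style of [FS], inside the theory itself.

### The axioms

In [SS], a clock t : Time is a pair of inhabited rounded cuts of ℚ, written q < t and t < q. The predicate singling out the clocks is the only nonlogical symbol.

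Let I be the type of rational intervals p = [d,u] with d < u. Write p ⋐ q if p lies in the interior of q. For a clock t and a proposition α, put

$$\langle p\rangle:=d<t<u,\qquad \#_p:=(t<u)\vee(d<t),\qquad @_p\alpha:=(\alpha\Rightarrow\#_p)\Rightarrow\#_p.$$

The operator @_p is monotone, and each of α and #_p implies @_pα.

*Static* types are built from 2, ℕ and ℚ by products, function types and subtypes defined by static formulas. *Static* formulas are built from arithmetic relations and equality by connectives and quantifiers over static types. They mention neither Prop nor Time. Static sentences are thus the sentences of higher-order arithmetic.

We use the following parts of the axioms of [SS], with their numbering. The variable c ranges over any static type.

- **(A2)** ∀c (α ∨ β(c)) ⇒ α ∨ ∀c β(c).
- **(A3)** There is a clock. For every clock, ¬(q<t) ⇔ t<q and ¬(t<q) ⇔ q<t.
- **(A4)** Given a clock t, the clocks are exactly the translates t + r with r real.
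- **(A7)** (α ∧ β ⇒ #_p) ⇒ (α ⇒ #_p) ∨ (β ⇒ #_p).
- **(A8)** (∀p @_pα) ⇒ α.

We add two principles.

- **(N)** If p ⋐ q, then @_p⟨q⟩.
- **(C)** If ∀c (α(c) ∨ β(c)), then there is a 2-valued function f such that f(c) = 1 implies α(c) and f(c) = 0 implies β(c).

Principle (N) appears as a lemma in [SS, §5.2]. We assume it so as not to depend on the derivation there.

By (A2), quantifiers over static types preserve decidability. With function extensionality, it follows that all static formulas are decidable. By (C), they have characteristic functions. So we may reason classically about static sets.

**Soundness.** The ten axioms hold in 𝓑, and static types are interpreted by the constant sheaves on the usual sets [SS, Chapter 6]. Static formulas therefore have their ordinary meaning in 𝓑.

In the context of a clock, a stage of the semantics is an open window of clock readings. The formula ⟨q⟩ holds when the window lies in q, and #_p holds when the window does not contain p. A disjunction holds on a window exactly when one of its disjuncts does [SS, §6.1].

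The last fact gives (C). For (N), suppose a window contains p. Its intersection with the interior of q satisfies ⟨q⟩ but not #_p. So ⟨q⟩ ⇒ #_p fails on the original window, as required.

### Coding propositions

Reason in 𝖳 and fix a clock t. Since the cuts are monotone, we have:

(i) If p ⊆ q, then #_p ⇒ #_q. If p ⋐ q fails, then ⟨q⟩ ⇒ #_p.

We also have:

(ii) If #_q holds for all q with p ⋐ q, then #_p holds.

To prove (ii), let p = [d,u]. Two applications of (A2) show that either t < u′ for all u′ > u, or d′ < t for all d′ < d. In the first case, roundedness and (A3) exclude u < t, so t < u by (A3). The second case is symmetric.

For a static set S ⊆ I, define

$$S^\circ=\{p:\exists q\,(p\Subset q\wedge\forall r\Subset q\ \ r\in S)\},\qquad [S]:=\exists q\,(\langle q\rangle\wedge\forall r\Subset q\ \ r\in S).$$

Note that S° ⊆ S.

**Lemma 7.** The following are provable in 𝖳.

(a) @_p[S] ⇔ (#_p ∨ p ∈ S°).

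(b) [S] ⇔ ∀p (#_p ∨ p ∈ S).

(c) ∀c [S_c] ⇔ [⋂_c S_c], and ([S] ⇒ [S′]) ⇔ [(I∖S°) ∪ S′].

(d) For every predicate α on a static type, there is a static family (S_c) with α(c) ⇔ [S_c] for all c.

*Proof.* (a) If p ∈ S° with witness q, then ⟨q⟩ ⇒ [S], so (N) gives @_p[S]. If p ∉ S°, then (i) gives [S] ⇒ #_p, so @_p[S] is equivalent to #_p.

(b) The forward implication follows from (a). For the converse, by (A8) and (a) it suffices to prove #_p for each p ∉ S°. For such p, every q with p ⋐ q has some r ⋐ q outside S. The hypothesis gives #_r, and (i) gives #_q. Now apply (ii).

(c) The first equivalence follows from (b). Suppose [S] ⇒ [S′]. For p ∈ S°, applying @_p and (a) gives #_p ∨ p ∈ S′. By (b), [(I∖S°) ∪ S′] holds.

Conversely, assume this and [S]. For each p, (a) gives #_p ∨ p ∈ S°, and (b) gives #_p ∨ p ∉ S° ∨ p ∈ S′. Hence #_p ∨ p ∈ S′ for all p, and [S′] follows.

(d) Apply (A7) to α(c) and α(c) ⇒ #_p. This gives (α(c) ⇒ #_p) ∨ @_pα(c). By (C), there are sets S_c such that p ∈ S_c implies @_pα(c), and p ∉ S_c implies α(c) ⇒ #_p. Then

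$$@_p\alpha(c)\iff(\#_p\vee p\in S_c).$$

Quantify over p and use (A8) and (b). ∎

Call a formula with static parameters *coded* if it is provably equivalent to [S], where S is a statically defined set depending only on those parameters.

A static formula θ is coded by {p : θ}, because [I] is true and [∅] is false. By Lemma 7(c), coded formulas are closed under ∧, ⇒ and universal quantification over static types.

### Coding all types

By the usual definitions in higher-order logic [LS], we may restrict the types to ℕ and the relation types A₁×⋯×A_k → Prop with k ≥ 0. We may restrict the logical operations to ⇒ and ∀.

For each such type A, define a static type |A| of *names* and a map e : |A| → A. For ℕ, use the identity. A name for a relation is a function S : |A₁|×⋯×|A_k| → 2^I, and

$$e(S)(\bar x):=\forall\bar a\ \bigl(\bar x=e(\bar a)\Rightarrow[S(\bar a)]\bigr).$$

Each map e is surjective, by induction on types. Given a relation α, Lemma 7(d) provides S with [S(ā)] ⇔ α(e(ā)). Every argument has a name, so e(S) = α by extensionality.

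A second induction on types shows that the formulas e(S)(e(ā)) and e(S) = e(S′) are coded. The first is built from equalities at lower types by the permitted operations. The second reduces to the first by extensionality and surjectivity.

By surjectivity, a quantifier over A can be replaced by a quantifier over |A|. So ψ(e(ā)) is coded for every formula ψ of pure higher-order logic.

Identify ℚ with ℕ by a standard coding. The two cuts of t then have explicit names, since

$$q<t\iff[\{[d,u]:q<d\}],\qquad t<q\iff[\{[d,u]:u<q\}].$$

By (A4), the predicate defining Time is definable from t. Hence every sentence φ of temporal type theory is coded. That is, there is a statically defined set ‖φ‖ ⊆ I with

$$\mathsf T\vdash\forall t\ \bigl(\varphi\Leftrightarrow[\,\|\varphi\|\,]\bigr).$$

Let φ* be the static sentence ‖φ‖ = I. Since a clock exists, 𝖳 proves φ* ⇒ φ.

Suppose φ holds in 𝓑. By soundness and Lemma 7(b), #_p ∨ p ∈ ‖φ‖ holds on every window. On a window containing p the first disjunct fails, so p ∈ ‖φ‖. Thus φ* is true, and φ is derivable from 𝖳 and φ*. The converse follows from soundness. ∎
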